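\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\mathsf v}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Large Davenport Constant]{The Large Davenport Constant:\\ Short Proofs of the General Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ with commutator subgroup $G'$, let $\dd(G)$ and $\DD(G)$ be the small and large Davenport constants. We give a short proof of Grynkiewicz's theorem that $\DD(G)=2q$ for the non-abelian group of order $pq$, where $p$ and $q$ are primes with $p\mid q-1$. It rests on the fact that, for odd $p$, any $\frac{q+1}{2}$ non-commuting pairs can be rearranged to give every product in a $G'$-coset. We also give short proofs of his four general bounds:
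$$\DD(G)\leq\begin{cases}
\dd(G)+2|G'|-1 & \text{for all $G$, with equality exactly when $G$ is abelian;}\\
\frac{p^2+2p-2}{p^3}|G| & \text{for non-abelian $p$-groups;}\\
\frac2p|G| & \text{for non-cyclic $G$, with $p$ the least prime dividing $|G|$;}\\
\frac34|G| & \text{unless $G$ is cyclic, or dihedral of order $2n$ with $n$ odd.}
\end{cases}$$
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A \emph{sequence} over $G$ is a finite multiset of its elements, and is \emph{trivial} if it is empty. It is \emph{product-one} if some ordering of it has product $1$, and \emph{product-one free} if no nontrivial subsequence is product-one. An \emph{atom} is a nontrivial product-one sequence that does not split into two such sequences. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a product-one free sequence, and the \emph{large Davenport constant} $\DD(G)$ is the greatest length of an atom.

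For non-abelian groups, the first constant goes back to Olson and White \cite{OW}. The second was introduced by Geroldinger and Grynkiewicz \cite{GG}, who computed it for groups with a cyclic subgroup of index $2$. The results in the abstract are due to Grynkiewicz \cite{Gr}. The difficult one is $\DD(G)=2q$ for the non-abelian group of order $pq$, and the last two bounds depend on it. His proof applies a rearrangement algorithm with three numerical parameters and three outcomes \cite[Lemma 3.3]{Gr} six times, together with Vosper's Theorem and a Kneser-type theorem on subsequence sums. The recent description of the atoms of length $2q$ by Avelar, Brochero Mart\'inez and Ribas \cite{ABR} follows the same method.

Here we replace that method by one statement, Lemma \ref{lem-pairs}: for odd $p$, a sequence made of $j$ \emph{arbitrary} non-commuting pairs has at least $\min\{q,2j\}$ products. As the pairs need no preparation, it is enough to count them, and a shortage of pairs forces most terms into one abelian subgroup. The lemma uses Grynkiewicz's observation that a dilation of odd order cannot preserve a nondegenerate arithmetic progression \cite[Lemma 5.10]{Gr}. We keep several other elementary arguments from \cite{Ba,GG,Gr}; each is credited where it occurs and proved in full. Beyond basic group theory, only the three classical theorems stated in Section \ref{sec-prelim} are used without proof.

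The sections are arranged as follows. Section \ref{sec-prelim} fixes notation and collects standard tools. In Section \ref{sec-comm}, we recast Grynkiewicz's proof of the first bound as a reusable lemma. In Section \ref{sec-p}, this lemma gives the bound for $p$-groups without the algorithm. Section \ref{sec-pq}, which is independent of the two preceding it, treats the group of order $pq$. Section \ref{sec-gen} deduces the last two bounds. Unlike the original deduction, it needs neither the Olson--White bound, nor the main theorem of \cite{GG}, nor the classification of minimal non-abelian groups.

\section{Notation and Preliminaries}\label{sec-prelim}

Our notation follows \cite{GG}. We write $|S|$ for the length of a sequence $S$, $\vp_X(S)$ for the number of its terms in $X\subseteq G$, $S\bdot T$ for concatenation, and $g^{[k]}$ for $k$ copies of $g$. If $T$ is a subsequence of $S$, we write $T\mid S$, and $S\bdot T^{[-1]}$ is what remains after deleting it. The set of products of all orderings of $S$ is $\pi(S)$. It lies in one $G'$-coset, and equals $\{1\}$ when $S$ is trivial. Cyclically shifting an ordering conjugates its product, so an ordering with product $1$ may be read around a circle. An element $g$ \emph{normalizes} a set $X$ if $gX=Xg$.

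The results we quote are \cite[Theorem 2.2]{Na}, \cite[Theorem 5.8.3]{GH} and \cite[10.1.10]{Ro}, respectively.

\begin{theorem}[Cauchy--Davenport]
Nonempty subsets $X_1,\ldots,X_k$ of a group of prime order $q$ satisfy $|X_1\cdots X_k|\geq\min\{q,\,1+\sum_i(|X_i|-1)\}$.
\end{theorem}

\begin{theorem}\label{thm-rank2}
Over $C_p^2$, with $p$ prime, any $2p-1$ terms contain a nontrivial product-one subsequence, and any $3p-2$ terms contain one of length at most $p$.
\end{theorem}

\begin{theorem}[H\"older--Burnside--Zassenhaus]\label{thm-hbz}
A finite group whose Sylow subgroups are all cyclic has a presentation $\la\alpha,\tau:\ \alpha^n=\tau^m=1,\ \tau\alpha\tau^{-1}=\alpha^r\ra$ with $n$ odd, $r^m\equiv1\pmod n$ and $\gcd(m(r-1),n)=1$.
\end{theorem}

Put $\rho(G)=\DD(G)/|G|$. The next two reductions come from \cite[Theorems 3.2 and 3.3]{GG}.

\begin{lemma}\label{lem-reduce}
Let $G$ be a finite group.
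\begin{itemize}
\item[(i)] If $H\leq G$, then $\rho(G)\leq\rho(H)$.
\item[(ii)] If $Z\unlhd G$ and $Z\cap G'=\{1\}$, then the image in $G/Z$ of an atom cannot split into more than $|Z|$ nontrivial product-one sequences. In particular, $\rho(G)\leq\rho(G/Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose an atom $S$ is divided into nontrivial sequences $S_1,\ldots,S_k$, and $h_i\in\pi(S_i)\cap H$ satisfy $h_1\cdots h_k=1$. Any splitting of $h_1\bdot\ldots\bdot h_k$ into product-one sequences lifts to $S$, so $k\leq\DD(H)$.

(i) Order $S$ with product $1$. At least $|S|/|G:H|$ of its nonempty initial segments have their products in a common left $H$-coset. Cutting the circle at their ends gives pieces $S_i$ as above. Thus $|S|\leq\DD(H)|G:H|$. Taking $H$ trivial shows that $\rho\leq1$ for every finite group.

(ii) Lift a splitting of the image to $S=S_1\bdot\ldots\bdot S_k$ and choose $h_i\in\pi(S_i)\cap Z$. Then $h_1\cdots h_k\in Z\cap G'=\{1\}$, so $k\leq\DD(Z)\leq|Z|$. Splitting the image into atoms gives $|S|\leq|Z|\,\DD(G/Z)$.
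\end{proof}

A product-one free sequence becomes an atom when the inverse of one of its products is appended. Hence
\begin{equation}\label{eq-basic}
\dd(G)+1\leq\DD(G)\leq|G|.
\end{equation}
We end with a familiar matching fact.

\begin{lemma}\label{lem-match}
Suppose at least $2k$ objects are colored, where $k\geq1$. Then there are $k$ disjoint two-colored pairs, or else all but at most $k-1$ objects have the same color.
\end{lemma}

\begin{proof}
Suppose a largest family of disjoint two-colored pairs has $j<k$ members. At least two objects are unpaired, and all unpaired objects have the same color $c$. Every pair contains an object of color $c$, as otherwise it could be traded for two pairs. So exactly $j$ objects have a color other than $c$.
\end{proof}

\section{The Upper Bound Involving $\dd(G)$ and $|G'|$}\label{sec-comm}

This section proves the first of the four bounds.

\begin{theorem}\label{thm-comm}
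Every finite group $G$ satisfies $\DD(G)\leq\dd(G)+2|G'|-1$, and equality holds exactly when $G$ is abelian.
\end{theorem}

Given a sequence with product set $X$, consider two kinds of \emph{step}:
\begin{itemize}
\item[(a)] append a term $g$ that does not normalize $X$;
\item[(b)] append two terms $g,h$ that normalize $X$ and satisfy $Xgh\neq Xhg$.
\end{itemize}
The new product set contains $gX\cup Xg$ or $Xgh\cup Xhg$, so it is larger than $X$. Thus at most $|G'|-1$ steps can be made in succession. The following lemma isolates the argument of \cite[Theorem 3.1]{Gr}.

\begin{lemma}\label{lem-steps}
Every product-one sequence $S$ has a subsequence $T$, built from the trivial sequence by steps, such that $S\bdot V^{[-1]}$ is product-one for every product-one $V\mid S\bdot T^{[-1]}$. In particular, $|T|\leq2|G'|-2$. If $S$ is an atom, then
\begin{equation}\label{eq-atom}
|S|\leq\dd(G)+\max\{1,|T|\}.
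\end{equation}
\end{lemma}

\begin{proof}
Write $S=T\bdot R$, with $T$ built by steps, $1\in\pi(T)\pi(R)$, and $|T|$ maximal; the trivial sequence is a candidate for $T$. Let $X=\pi(T)$. Call an ordering $g_1,\ldots,g_k$ of $R$ \emph{good} if $1\in Xg_1\cdots g_k$. There is at least one.

In a good ordering, $g_1$ normalizes $X$, or step (a) would contradict maximality. Hence $1\in g_1Xg_2\cdots g_k$, and the shift $g_2,\ldots,g_k,g_1$ is good. Repeating this shows that every term of $R$ normalizes $X$. If $k\geq2$, maximality and step (b) now give $Xg_1g_2=Xg_2g_1$, so exchanging the first two terms also preserves goodness. These two operations generate the symmetric group, so every ordering of $R$ is good. Taking one that ends with an ordering of $V$ of product $1$, we get $1\in\pi(S\bdot V^{[-1]})$.

Let $S$ be an atom. If $T$ is nontrivial, it follows that $R$ is product-one free. If $T$ is trivial, then every product-one subsequence of $S$ has a product-one complement, so deleting one term of $S$ leaves a product-one free sequence. This gives \eqref{eq-atom}.
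\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
By Lemma \ref{lem-steps}, $\DD(G)\leq\dd(G)+\max\{1,\,2|G'|-2\}$. For non-abelian $G$, this is the strict inequality. For abelian $G$, it combines with \eqref{eq-basic} to give equality.
\end{proof}

\section{The Upper Bound for $p$-Groups}\label{sec-p}

For $p$-groups, the saving comes from the fact that step (b) is needed at most once.

\begin{theorem}\label{thm-p}
If $G$ is a finite non-abelian $p$-group, then $\DD(G)\leq\frac{p^2+2p-2}{p^3}|G|$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-reduce}(i), we may suppose that all proper subgroups are abelian, so any two non-commuting elements $a,b$ generate $G$. Two distinct maximal subgroups intersect in a central subgroup $Z$ with $G/Z\cong C_p^2$. Then $G'\leq Z$, so $G'=\la[a,b]\ra$ and $[a,b]^p=[a^p,b]=1$. Thus $|G'|=p$ and $|G|\geq p^3$.

Suppose a step is made from a product set $X$, and let $x\in X$. Then $X$ is a proper subset of $xG'$ and $g^{-1}Xg=X[x,g]$, so $g$ normalizes $X$ exactly when it commutes with $x$. Step (b) therefore requires every element of $X$ to be central. But step (a) produces $xg$, which does not commute with $g$, and step (b) produces $xgh$, which does not commute with $h$. So only the first of the at most $p-1$ steps can be of kind (b). Hence $|T|\leq p$ in Lemma \ref{lem-steps}, and $\DD(G)\leq\dd(G)+p$.

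We bound $\dd(G)$ as in \cite[Lemma 4.2]{Gr}. From any $p|Z|+p-1$ terms, Theorem \ref{thm-rank2} extracts $|Z|-1$ disjoint nontrivial subsequences of length at most $p$ with products in $Z$, and then one more from the at least $2p-1$ terms left. By \eqref{eq-basic} applied to $Z$, some of these combine to a nontrivial product-one sequence. So $\dd(G)\leq|G|/p+p-2$, and
$$\DD(G)\leq\frac{|G|}{p}+2p-2\leq\frac{p^2+2p-2}{p^3}|G|.\qedhere$$
\end{proof}

\section{The Non-Abelian Group of Order $pq$}\label{sec-pq}

Let $q$ be an odd prime and let $m\geq2$ divide $q-1$. Denote by $F_{q,m}$ the group, under composition, of the maps $x\mapsto ax+b$ of $\F_q$ with $a^m=1$. For a prime $p\mid q-1$, the non-abelian group of order $pq$ is $F_{q,p}$. Our aim is the following theorem.

\begin{theorem}\label{thm-pq}
If $p$ and $q$ are primes with $p\mid q-1$, then $\DD(F_{q,p})=2q$.
\end{theorem}

Write $g\in F_{q,m}$ as $x\mapsto\lambda(g)x+t(g)$, and call $\lambda(g)$ its \emph{slope}. The kernel of the homomorphism $\lambda$ is the group $N$ of translations, which is also the commutator subgroup. We have
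\begin{equation}\label{eq-affine}
t(gh)=t(g)+\lambda(g)t(h)\quad\text{and}\quad t(gyg^{-1})=\lambda(g)t(y)+(1-\lambda(y))t(g).
\end{equation}
Call $N$ and the $q$ point stabilizers the \emph{components} of the group. The stabilizers are cyclic of order $m$. Each non-identity element lies in exactly one component, and by \eqref{eq-affine}, two such elements commute exactly when their components agree.

We identify each $N$-coset with $\F_q$ by means of $t$. By \eqref{eq-affine}, the Cauchy--Davenport bound then holds for any sets $X_i$ that each lie in an $N$-coset. A sequence $T$ is \emph{full} if $|\pi(T)|=q$. Any sequence containing a full sequence is full.

The lower bound comes from the example of \cite[Lemma 5.2]{Gr}.

\begin{lemma}\label{lem-lower}
$\DD(F_{q,m})\geq2q$.
\end{lemma}

\begin{proof}
Let $\alpha(x)=x+1$, let $\tau(x)=rx$ for a slope $r\neq1$, and put $\sigma=\alpha\tau^{-1}\alpha$. Then $\tau\alpha^i\sigma\alpha^j$ is translation by $r(i+1)+(j+1)$. Taking $i=j=q-1$ shows that $\tau\bdot\sigma\bdot\alpha^{[2q-2]}$ is product-one. If it split, the slopes would force $\tau$ and $\sigma$ into the same factor, and the other factor would be $\alpha^{[q]}$. Then some $i,j\geq0$ with $i+j=q-2$ would satisfy $0=r(i+1)+(j+1)=(r-1)(i+1)$ in $\F_q$, which is impossible.
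\end{proof}

The next two lemmas supply product-one subsequences. The first is Bass's argument by cyclic shifts \cite[Lemma 14]{Ba}.

\begin{lemma}\label{lem-bass}
A sequence $S$ over $F_{q,m}$ with $\pi(S)\subseteq N$ and $|S|\geq q$ is not product-one free. Consequently, $\dd(F_{q,m})\leq q+m-2$.
\end{lemma}

\begin{proof}
Suppose $S$ is product-one free, and divide it into minimal nontrivial subsequences $B_1,\ldots,B_k$ with products in $N$. Order $B_i$, obtaining a product $b\in N\setminus\{1\}$. The cyclic shifts have products $u^{-1}bu$, where $u$ runs over the products of the initial segments of lengths $0,\ldots,|B_i|-1$. By minimality these $u$ have distinct slopes, so $|\pi(B_i)|\geq|B_i|$. As $1\notin\pi(B_i)$, Cauchy--Davenport gives
$$\pi(B_1)\prod_{i=2}^k\big(\{1\}\cup\pi(B_i)\big)=N\ni1,$$
a contradiction. For the last assertion, \eqref{eq-basic} applied modulo $N$ shows that, in any sequence, a longest subsequence with products in $N$ omits at most $m-1$ terms.
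\end{proof}

The second is \cite[Lemma 5.8]{Gr}; see \cite{BBGS,Br} for sharper versions. We follow the original proof, but use the pairing argument of Erd\H os, Ginzburg and Ziv \cite{EGZ} in place of the Kneser-type theorem.

\begin{lemma}\label{lem-short}
If $p$ is prime, then any $q+2p-3$ terms from $F_{q,p}$ contain a nontrivial product-one subsequence of length at most $q$.
\end{lemma}

\begin{proof}
Color the terms by slope. If there are $p-1$ disjoint two-colored pairs, fix $q-p+1$ further terms. By Cauchy--Davenport in the group of slopes, we can add one term from each pair to get $q$ terms with product in $N$, and Lemma \ref{lem-bass} applies.

Otherwise, Lemma \ref{lem-match} gives $q+p-1$ terms of one slope. If that slope is $1$, apply Lemma \ref{lem-bass} to $q$ of them. If not, they have order $p$, so we may suppose none is repeated $p$ times. List them with equal terms adjacent and deal them cyclically into $p$ piles $X_1,\ldots,X_p$. No pile has a repetition, so Cauchy--Davenport gives $X_1\cdots X_p=N\ni1$.
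\end{proof}

We now come to the key lemma.

\begin{lemma}\label{lem-pairs}
Let $m$ be odd. A sequence over $F_{q,m}$ consisting of $j\geq1$ non-commuting pairs has at least $\min\{q,2j\}$ products.
\end{lemma}

\begin{proof}
Take a counterexample $T\bdot g\bdot h$ with $j$ minimal, where $g,h$ is the last pair. Clearly $j\geq2$. Put $Y=\pi(T)$ and $X=\pi(T\bdot g\bdot h)$, so $|Y|\leq|X|<\min\{q,2j\}$ and $|Y|\geq2j-2$. Viewed in $\F_q$, the subsets $Ygh$ and $Yhg$ of $X$ are translates of $Y$ by amounts differing by some $d\neq0$, so they are distinct. Since $q$ is odd, this forces
$$|Y|=2j-2\geq2,\qquad|X|=2j-1\leq q-2,\qquad X=Ygh\cup Yhg.$$
Thus $|(Y+d)\setminus Y|=1$, so $Y$, and hence $X$, is an arithmetic progression of difference $d$.

The difference of a progression of size $k$, where $2\leq k\leq q-2$, is unique up to sign: translating $\{1,\ldots,k\}$ by $c$, where $2\leq c<q/2$, gives $\min\{c,k,q-k\}\geq2$ new elements. By \eqref{eq-affine}, conjugation multiplies the difference by the slope of the conjugating element. As $m$ is odd, $-1$ is not a slope. Therefore
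\begin{equation}\label{eq-rigid}
\text{no element outside $N$ normalizes $X$ or $Y$.}
\end{equation}

Next, \emph{if one of $g,h$ fails to normalize $Y$, then the other normalizes $X$}. Indeed, if $hY\neq Yh$, then $|\pi(T\bdot h)|\geq|Y|+1=|X|$. Hence $X=g\,\pi(T\bdot h)=\pi(T\bdot h)\,g$, and so $gX=Xg$. The other case is symmetric.

Since $N$ is abelian, we may suppose $h\notin N$. Then $h$ normalizes neither $X$ nor $Y$, so $g$ normalizes both, and $g\in N\setminus\{1\}$ by \eqref{eq-rigid}. Now $gh\notin N$, so one of $X,Y$ lies in a coset other than $N$. By \eqref{eq-affine}, conjugation by $g$ acts on that coset as a nonzero translation, which preserves no nonempty proper subset. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pq}]
By Lemma \ref{lem-lower}, only the upper bound remains, and for $p=2$ it is \eqref{eq-basic}. Let $p$ be odd, so that $p\leq\frac{q-1}{2}$, and suppose $S$ is an atom with $|S|\geq2q+1$. No term of $S$ is $1$. If $U\mid S$ is product-one, then $\pi(S\bdot U^{[-1]})\subseteq N$. Since $S$ is an atom, it follows that
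\begin{equation}\label{eq-notfull}
\text{$S\bdot U^{[-1]}$ is not full for any nontrivial product-one $U\mid S$.}
\end{equation}
Arrange $S$ around a circle with product $1$. For a component $A$, the terms outside $A$, which exist by \eqref{eq-basic}, separate those in $A$ into \emph{$A$-runs}. Each run is product-one free: its terms commute, so a product-one subsequence of it could be deleted without changing the total product.

\subsection*{Step 1} \emph{We have $\vp_N(S)<\frac{q-1}{2}$.}

Here we follow \cite[Lemmas 5.4 and 5.9]{Gr}. Each $N$-run has at most $q-1$ terms, so at least three terms lie outside $N$. Two of them, $g$ and $h$, satisfy $gh\notin N$, as otherwise all three would have slope $-1$. Suppose $S$ contains $\frac{q-1}{2}$ translations. Each such $y$ can independently be placed before, between or after $g$ and $h$, contributing one of the three distinct values $t(y)$, $\lambda(g)t(y)$, $\lambda(gh)t(y)$ to the product. By Cauchy--Davenport, these translations form a full sequence together with $g$ and $h$. At least $q+\frac{q-1}{2}\geq q+p$ terms remain, and by Lemma \ref{lem-bass} they contain a nontrivial product-one subsequence. This contradicts \eqref{eq-notfull}.

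\medskip

Let $H$ be a point stabilizer with $\vp_H(S)$ maximal. Choose a nontrivial product-one $U\mid S$ as follows. If $\vp_H(S)\geq p$, take $U$ over $H$ with $|U|\leq p$, using \eqref{eq-basic}. Otherwise take $|U|\leq q$, using Lemma \ref{lem-short}. Put $W=S\bdot U^{[-1]}$, so $|W|\geq q+1$.

\subsection*{Step 2} \emph{All terms of $U$ lie in $H$, and $\vp_H(W)>q$.}

Color the terms of $W$ by component. By \eqref{eq-notfull} and Lemma \ref{lem-pairs}, there are not $\frac{q+1}{2}$ disjoint two-colored pairs. By Lemma \ref{lem-match}, some component $A$ contains all but at most $\frac{q-1}{2}$ terms of $W$. Then $\vp_A(W)>\frac{q-1}{2}\geq p$, and $A\neq N$ by Step 1. Hence $\vp_H(S)\geq p$, so $U$ was chosen over $H$ with $|U|\leq p\leq\frac{q-1}{2}$. Thus $\vp_A(W)\geq|S|-(q-1)>|S|/2>q$, and the maximality of $\vp_H(S)$ gives $A=H$.

\subsection*{Step 3} \emph{The sequence $W$ is full.}

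Delete $U$ from the circle. What is left falls into segments $g,h_1,\ldots,h_j$, where $g\notin H$, $j\geq0$, and the $h_i$ come from one $H$-run. As the run is product-one free, the elements $u_i=h_1\cdots h_i$, for $0\leq i\leq j$, are distinct. Placing $g$ after the first $i$ of the other terms gives the product $u_igu_i^{-1}u_j$. These $j+1$ products are distinct, since $g$ commutes with no non-identity element of $H$. Applying Cauchy--Davenport to all the segments, we get $|\pi(W)|\geq\min\{q,\,1+\vp_H(W)\}=q$.

This contradicts \eqref{eq-notfull} and proves the theorem.
\end{proof}

We remark that, for odd $p$, primality was used only through Lemma \ref{lem-short}. Brescia \cite[Theorem 1.2]{Br} has shown, for every $m$, that any $q+m-1$ terms from $F_{q,m}$ contain a nontrivial product-one subsequence of length at most $q$. With that result as input, the same proof gives $\DD(F_{q,m})=2q$ for every odd $m\geq3$. This is not used below.

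\section{General Upper Bounds}\label{sec-gen}

The two remaining bounds follow from a single reduction.

\begin{theorem}\label{thm-gen}
Let $G$ be a finite non-cyclic group, and let $p$ be the least prime dividing $|G|$. Then $\DD(G)\leq\frac2p|G|$. Unless $G$ is dihedral of order $2n$ with $n$ odd, we also have $\DD(G)\leq\frac34|G|$.
\end{theorem}

The following lemma takes the place of the main theorem of \cite{GG}.

\begin{lemma}\label{lem-dihedral}
For $z\geq1$, a product-one sequence $S$ over $F_{q,2}$ with $|S|>(z+1)q$ splits into $z+1$ nontrivial product-one sequences.
\end{lemma}

\begin{proof}
For $z=1$ this is \eqref{eq-basic}. For $z\geq2$, take $T$ from Lemma \ref{lem-steps}. As $|T|\leq2q-2$, more than $q+1$ terms lie outside $T$. By Lemma \ref{lem-short}, they contain a nontrivial product-one $V$ with $|V|\leq q$. Then $S\bdot V^{[-1]}$ is product-one and longer than $zq$, so induction applies.
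\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
We use Lemma \ref{lem-reduce} throughout. Suppose that a Sylow $\ell$-subgroup of $G$ is non-cyclic. If it is abelian, it contains $C_\ell^2$, and $\DD(C_\ell^2)\leq2\ell-1$ by Theorems \ref{thm-rank2} and \ref{thm-comm}. If not, Theorem \ref{thm-p} applies, and $\ell^2+2\ell-2\leq\ell(2\ell-1)$. In both cases,
$$\rho(G)\leq\frac{2\ell-1}{\ell^2}\leq\min\Big\{\frac2p,\frac34\Big\}.$$

We may therefore present $G$ as in Theorem \ref{thm-hbz}, with $n>1$ since $G$ is non-cyclic. Fix a prime $q\mid n$, and let $e$ be the order of $r$ modulo $q$, so $e>1$ and $e\mid m$. Put $K=\la\alpha^{n/q},\tau\ra$ and $Z=\la\tau^e\ra$. Then $Z$ is central in $K$, $Z\cap K'=\{1\}$, and $K/Z\cong F_{q,e}$. Hence, for each divisor $f>1$ of $e$,
$$\rho(G)\leq\rho(K)\leq\rho(F_{q,e})\leq\rho(F_{q,f}).$$
Taking $f$ prime, Theorem \ref{thm-pq} gives $\rho(G)\leq2/f\leq2/p$. This is the first bound, and it also gives the second if $e$ has an odd prime factor. If $4\mid e$, take $f=4$: Theorem \ref{thm-comm} and Lemma \ref{lem-bass} yield
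$$\DD(F_{q,4})\leq(q+2)+(2q-2)=\tfrac34|F_{q,4}|.$$

Finally, let $e=2$. If $m=2$, then $n\mid r^2-1$ and $\gcd(r-1,n)=1$ give $r\equiv-1\pmod n$, so $G$ is one of the excluded dihedral groups. Otherwise $z=|Z|\geq2$. Lemmas \ref{lem-reduce}(ii) and \ref{lem-dihedral} give $\DD(K)\leq(z+1)q$, while $|K|=2zq$. Thus $\rho(G)\leq\frac{z+1}{2z}\leq\frac34$.
\end{proof}

\end{document}
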